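\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\cs}{{\mathbb C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\cE}{\mathcal E}
\newcommand{\sN}{{\mathsf N}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\sS}{{\mathsf S}}
\newcommand{\sW}{{\mathsf W}}
\newcommand{\NES}{\ensuremath{\mathsf{NES}}}
\newcommand{\NSW}{\ensuremath{\mathsf{NSW}}}
\newcommand{\oW}{\overline W}
\newcommand{\tu}{\tilde u}
\newcommand{\tR}{\tilde R}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title[A short solution of weakly directed walks]
{A short solution of weakly directed self-avoiding walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

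\keywords{Enumeration -- Self-avoiding walks -- Natural boundary}
\subjclass[2020]{05A15}

\begin{abstract}
Bacher and Bousquet-M\'elou counted weakly directed self-avoiding walks
on the square lattice. They found a growth constant of about $2.5447$,
a linear end-to-end distance, and a generating function that has a
natural boundary and thus is not D-finite. We give a short,
self-contained proof of these results. Two last-passage decompositions
lead to a $2\times2$ linear system, whose solution counts partially
directed bridges of any given height. The resulting formula gives the
growth constant from seven terms of a Lambert series, and the natural
boundary from one application of Hurwitz's theorem.
\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}

A \emph{self-avoiding} walk is a lattice walk whose vertices are all
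distinct. These walks are notoriously hard to count~\cite{madras-slade},
and this has motivated the search for large subclasses that can be
solved exactly. On the square lattice, the basic example is that of
\emph{partially directed} walks, which omit one of the four steps and
have growth constant $1+\sqrt2$. Prudent walks~\cite{mbm-prudent} form a
richer example. Bacher and Bousquet-M\'elou~\cite{bbm} introduced
\emph{weakly directed} walks, which are only asked to be partially
directed between two visits to the same height. Their construction was
later combined with prudent walks by Bacher and
Beaton~\cite{bacher-beaton}.

The main result of~\cite{bbm} is the solution of this model. It has four
parts:
\begin{itemize}
\item[--] a description of weakly directed walks by their irreducible
  factors (Proposition~\ref{prop:char} below);
\item[--] the generating functions of weakly directed bridges and walks
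  (Propositions~\ref{prop:stokes} and~\ref{prop:gf});
\item[--] their growth constant, a Gaussian law for the number of
  factors, and the linearity of the end-to-end distance
  (Proposition~\ref{prop:asympt});
\item[--] a meromorphic continuation with an explicit natural boundary,
  which rules out D-finiteness (Proposition~\ref{prop:nature}).
\end{itemize}
We prove all four here, without using any statement of~\cite{bbm}. That
paper also discusses a diagonal variant and random generation, which are
separate topics that we leave aside.

The central task is to count partially directed bridges of a given
height. Three solutions appear in~\cite{bbm}: the kernel method, an
expansion of determinants into cycles, and a non-linear recurrence whose
solution is guessed and then checked. We instead relate walks in a strip
to walks in a half-plane by two \emph{linear} equations. Solved for
height $k$, they give the answer in closed form. Read for height $1$,
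they determine the two algebraic series that occur in it. The rest then
becomes shorter as well. Walks in a half-plane need no second use of the
kernel method. The growth constant, obtained in~\cite{bbm} from $300$
coefficients of a series, can be checked on a pocket calculator. Finally,
one paragraph replaces the study of the zeros of the denominators.

Several ingredients are borrowed. Irreducible bridges go back to
Kesten~\cite{kesten}. We keep from~\cite{bbm} the reduction to partially
directed factors, the treatment of the asymptotics as a supercritical
sequence, and the plan of finding poles that accumulate on a curve. Our
formula for bridges is an instance of Stokes's formula for the light
transmitted by a pile of plates~\cite{stokes}, each horizontal line
playing the part of a plate. Deducing a finite layer from a semi-infinite
one is a known device in radiative transfer~\cite{mnatsakanyan}. The way
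the poles accumulate is the phenomenon described by Beraha, Kahane and
Weiss~\cite{bkw}. Apart from elementary complex analysis, the only result
we quote is a standard limit theorem, recalled in
Section~\ref{sec:asympt}.

Section~\ref{sec:def} contains the definitions and the factorization.
Partially directed bridges are counted in Section~\ref{sec:bridges}, and
weakly directed walks are solved in Section~\ref{sec:weak}.
Section~\ref{sec:comments}, on which the proofs do not depend, compares
our formulas with the original ones and shows that the boundary cannot be
crossed from either side.

%=====================================================================
\section{Weakly directed walks: definition and factorization}
\label{sec:def}

Throughout, \emph{walk} means self-avoiding walk on the square lattice,
taken up to translation and written as a word on the steps
$\sN,\sE,\sS,\sW$. The \emph{height} of a vertex is its ordinate,
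measured from the starting point. A walk is \emph{partially directed} if
one of the four steps does not occur in it. An \NES-\emph{walk} has no
$\sW$ step, and an \NSW-\emph{walk} has no $\sE$ step. The variable $t$
records the number of steps.

\begin{Definition}
A walk is \emph{weakly directed} if each portion of it that joins two
vertices of equal height is partially directed.
\end{Definition}

A walk is \emph{positive} if no vertex has negative height, and
\emph{copositive} if its endpoint is strictly higher than all its other
vertices. A \emph{bridge} is both positive and copositive, and its height
is that of its endpoint. The empty walk is a bridge.

A vertical step is \emph{separating} if no other step of the walk meets
the horizontal line through its midpoint. A non-empty walk is
\emph{irreducible} if none of its steps, except possibly the last, is
separating. If we cut a walk after every separating step, the non-empty
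pieces are irreducible. They are called its \emph{irreducible factors}.

\begin{Proposition}\label{prop:char}
The following properties of a walk are equivalent:
\begin{itemize}
\item[(a)] it is weakly directed;
\item[(b)] each irreducible factor is an \NES-walk or an \NSW-walk;
\item[(c)] each irreducible factor is partially directed.
\end{itemize}
\end{Proposition}

\begin{proof}
Clearly (b) implies (c). A portion joining two vertices of equal height
crosses each line of half-integer height an even number of times. Thus it
has no separating step, and lies in one factor. Hence (c) implies (a).

Assume that (a) holds and that some factor contains both $\sE$ and $\sW$.
In this factor, two successive horizontal steps are opposite. So the walk
reads $w_1vw_2$, where $w_1$ ends with one of these steps, $w_2$ begins
with the other, and $v$ is a non-empty straight vertical run. The heights
visited by $w_1$ and by $w_2$ form two intervals of integers. If they
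share a value, then the portion between the first and the last visit to
this height contains $\sE$, $\sW$ and $v$. As it returns to its initial
height, it contains both $\sN$ and $\sS$, contradicting~(a). If they are
disjoint, a line of half-integer height passes between them, and the step
of $v$ that crosses it is separating. Then our two horizontal steps lie in
different factors, again a contradiction.
\end{proof}

%=====================================================================
\section{Partially directed bridges: a last-passage approach}
\label{sec:bridges}

Let
\[
f(t)=\frac{1-t+t^2+t^3}{t},
\]
and define two power series $u$ and $R$ in $t$ by
\begin{equation}\label{eq:uR}
u+\frac1u=f(t),\qquad R=\frac{u-t}{1-tu}.
\end{equation}
The first equation has a unique power series solution, namely
\[
u=\frac{1-t+t^2+t^3-\sqrt{(1-t^4)(1-2t-t^2)}}{2t}=t+t^2+\cdots.
\]

\begin{Proposition}\label{prop:stokes}
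For $k\ge0$, the \NES-bridges of height $k$ are counted by
\begin{equation}\label{eq:stokes}
A_k=\frac{(1-R^2)\,u^k}{1-R^2u^{2k}}.
\end{equation}
\end{Proposition}

\begin{proof}
The case $k=0$ is clear. For $k\ge1$, let $A_k$ be the series of these
bridges, and consider two more families of \NES-walks.
\begin{itemize}
\item The series $U_k$ counts positive walks that end at height $k$ with
  an $\sN$ step. They are allowed to go above height $k$.
\item The series $R_k$ counts walks that do not begin with $\sS$, end at
  height $-1$, and have all their other vertices at heights in
  $[0,k-1]$. We also allow $k=\infty$ here.
\end{itemize}
We refer to each family by the name of its series. The \emph{mirror
image} of a walk is obtained by exchanging $\sN$ and $\sS$. A word on
$\sN,\sE,\sS$ is self-avoiding exactly when it contains neither
$\sN\sS$ nor $\sS\sN$. Hence any walk of our three families may follow an
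$\sN$ step, and its mirror image may follow an $\sS$ step. For this
reason, the three factorizations below are bijective.

Call \emph{$i$-ascent} a step from height $i-1$ to height $i$. Cutting a
walk of $U_k$ after its last $i$-ascent, for $i=1,\dots,k-1$, gives $k$
walks of $U_1$. Thus $U_k=U_1^k$.

A walk of $U_k$ with only one $k$-ascent is a bridge. Otherwise, cut it
after its next-to-last $k$-ascent, and again when it next reaches height
$k-1$. We obtain a walk of $U_k$, a walk of $R_\infty$, and the mirror
image of a walk of $R_k$. Therefore
\begin{equation}\label{eq:one}
U_k=A_k+U_kR_\infty R_k.
\end{equation}

A walk of $R_\infty$ with no $k$-ascent belongs to $R_k$. Otherwise, cut
it after its last $k$-ascent, and again when it next reaches height
$k-1$. We obtain a walk of $U_k$, a walk of $R_\infty$, and the mirror
image of a bridge of height $k$. Therefore
\begin{equation}\label{eq:two}
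R_\infty=R_k+U_kR_\infty A_k.
\end{equation}

Eliminating $R_k$ gives $A_k(1-R_\infty^2U_k^2)=(1-R_\infty^2)U_k$. It
remains to see that $U_1=u$ and $R_\infty=R$. Take $k=1$, for which
$A_1=t/(1-t)$ and $R_1=t^2/(1-t)$. The difference of~\eqref{eq:one}
and~\eqref{eq:two} reads $U_1-R_\infty=t(1-U_1R_\infty)$, that is,
$R_\infty=(U_1-t)/(1-tU_1)$. With this value, \eqref{eq:one} becomes
$t(1+U_1^2)=(1-t+t^2+t^3)U_1$. These are the equations~\eqref{eq:uR}.
\end{proof}

We write $A=\sum_{k\ge0}A_k$ for the series of all \NES-bridges. Two more
series will be needed for walks that are not bridges.

\begin{Lemma}\label{lem:TP}
General and positive \NES-walks are counted respectively by
\[
T=\frac{1+t}{1-2t-t^2}\qquad\text{and}\qquad P=\frac{u-t}{t^2(1-u)}.
\]
\end{Lemma}

\begin{proof}
An \NES-walk is a list of possibly empty vertical runs, separated by
$\sE$ steps. Runs are counted by $L=(1+t)/(1-t)$, so that $T=L/(1-tL)$.
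Positive \NES-walks ending with $\sN$ are counted by
$V=\sum_{k\ge1}U_k=u/(1-u)$. Such a walk is $\sN$, or ends with $\sN\sN$,
or is a positive walk followed by $\sE\sN$. Hence $V=t+tV+t^2P$.
\end{proof}

%=====================================================================
\section{Weakly directed walks: the solution}
\label{sec:weak}

\subsection{Generating functions}

\begin{Proposition}\label{prop:gf}
Weakly directed bridges and weakly directed walks are counted
respectively by
\[
W=\frac{A}{2-(1-t)A}
\qquad\text{and}\qquad
\oW=2T-\frac{1+t}{1-t}
+\frac{4t}{1-t}\cdot\frac{\bigl((1-t)P-1\bigr)^2}{2-(1-t)A},
\]
with $A$, $T$ and $P$ as in Section~\ref{sec:bridges}.
\end{Proposition}

\begin{proof}
The separating steps of a walk all point from the height of its origin
towards that of its endpoint. Suppose that there is at least one, and
that they are $\sN$ steps. Cutting after each of them gives
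\[
q\,b_1\cdots b_m\,p\qquad(m\ge0),
\]
where $q$ is irreducible and copositive, the $b_i$ are irreducible
bridges, and $p$ is a possibly empty positive walk with no separating
step. Conversely, every such product is a walk with this factorization,
since the pieces lie one above the other. The walk is positive when $q$
is a bridge, and is a bridge when moreover $p$ is empty. Note also that
$q$ is just a word of the same kind as $p$, read backwards and followed
by $\sN$.

Among \NES-walks, let $J$ count irreducible bridges, let $T_0$ count
walks with no separating step, and let $P_0$ count those of the latter
that are positive. The factorization and its mirror image give
\begin{equation}\label{eq:nes}
A=\frac1{1-J},\qquad P=AP_0,\qquad T=T_0+2tP_0^2A.
\end{equation}
By Proposition~\ref{prop:char}, we obtain weakly directed walks by
allowing each piece to be either an \NES-walk or an \NSW-walk. Only the
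step $\sN$ and the empty walk are pieces of both types. So $J$, $P_0$ and
$T_0$ must be replaced by
\[
I:=2J-t=2-t-\frac2A,\qquad 2P_0-1,\qquad 2T_0-1.
\]
With a second variable $\xi$ for the number of irreducible factors, we
find
\begin{equation}\label{eq:biv}
\begin{split}
W(t,\xi)&=\frac1{1-\xi I},\\
\oW(t,\xi)&=1+2\xi(T_0-1)
+\frac{2t\xi\,(2P_0-1)\bigl(1+2\xi(P_0-1)\bigr)}{1-\xi I}.
\end{split}
\end{equation}
Set $\xi=1$ and $D=2-(1-t)A$. Then $W=A/D$, and~\eqref{eq:nes} gives
\[
\oW=2T-1-\frac{4tP^2}{A}+\frac{2t(2P-A)^2}{AD}
=2T-1+\frac{2t}{D}\bigl(A-4P+2(1-t)P^2\bigr).
\]
The last parenthesis equals $\bigl(2((1-t)P-1)^2-D\bigr)/(1-t)$.
\end{proof}

For instance, $\oW=1+4t+12t^2+36t^3+100t^4+276t^5+\cdots$. Among the
$284$ walks of length $5$, the eight that are missing are
$\mathsf{ENWWS}$, $\mathsf{NEESW}$ and their reflections in the axes.

\subsection{Asymptotic results}
\label{sec:asympt}

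\begin{Proposition}\label{prop:asympt}
The series $W$ and $\oW$ are meromorphic for $|t|<\sqrt2-1$. Each has a
single pole of minimal modulus. This pole $\rho$ is simple, is the same
for both series, and satisfies
\[
2.5447<\mu:=1/\rho<2.5448.
\]
Thus weakly directed bridges of length $n$, as well as weakly directed
walks of length $n$, number asymptotically $\kappa\mu^n$, where
$\kappa>0$ depends on the class.

In both classes, the number $N_n$ of irreducible factors of a uniform
element of length $n$ satisfies $\E(N_n)\sim\mathfrak m\,n$ and
$\Var(N_n)\sim\mathfrak s^2n$, with
\begin{equation}\label{eq:ms}
\mathfrak m=\frac1{\rho I'(\rho)}\simeq0.319,\qquad
\mathfrak s^2=\frac{I''(\rho)+I'(\rho)/\rho-I'(\rho)^2}{\rho I'(\rho)^3}
\simeq0.79.
\end{equation}
Moreover, $(N_n-\mathfrak m n)/(\mathfrak s\sqrt n)$ tends in law to a
standard Gaussian variable, and the mean end-to-end distance is of
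order~$n$.
\end{Proposition}

We use the meromorphic schema~\cite[Thm.~IX.9]{fs}, in the following
form. Let $F(t,\xi)$ count objects by size and by some parameter. Assume
that $F=G/H$, with $G$ and $H$ analytic near $\{|t|\le r\}\times\{1\}$.
Assume that the only zero of $H(t,1)$ in $|t|\le r$ is a simple zero
$\rho\in(0,r)$, and that $G$ and $\partial H/\partial\xi$ do not vanish
at $(\rho,1)$. Let $\rho(\xi)$ be the zero of $H(t,\xi)$ near $\rho$, and
let $\mathfrak m$ and $\mathfrak s^2$ be the first two derivatives of
$-\log\rho(e^\lambda)$ at $\lambda=0$. If $\mathfrak s^2>0$, then in size
$n$ the parameter has mean $\mathfrak mn+O(1)$ and variance
$\mathfrak s^2n+O(1)$, and is asymptotically Gaussian.

\begin{proof}[Proof of Proposition~\ref{prop:asympt}]
The series $A$, $u$, $R$, $I$, $P_0$ and $T_0$ have non-negative
coefficients, bounded by those of $2T$. They converge for
$|t|<\sqrt2-1$, and so $W$ and $\oW$ are meromorphic there,
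by~\eqref{eq:biv}.

For $0<t<\sqrt2-1$ we have $0<u<1$, since $\sum_kU_k$ converges, and then
$0<R<1$ by~\eqref{eq:uR}. Expanding the denominator of~\eqref{eq:stokes}
and summing over $k$ first, we obtain the Lambert series
\begin{equation}\label{eq:lambert}
A=1+(1-R^2)\sum_{j\ge0}\frac{R^{2j}u^{2j+1}}{1-u^{2j+1}}.
\end{equation}
The ratio of two consecutive terms is less than $R^2u^2$. At the two
points below, $R^2u^2<0.14$, and the terms with $j\le6$ give $A$ to
within $10^{-6}$:
\[
\begin{array}{c|cccc}
1/t & u & R & A & (1-t)A\\ \hline
2.5448 & 0.739007 & 0.487666 & 3.29458 & 1.99995\\
2.5447 & 0.739094 & 0.487799 & 3.29533 & 2.00035
\end{array}
\]
Since $I-1=\bigl((1-t)A-2\bigr)/A$, there is a point $\rho$ between these
two values of $t$ at which $I(\rho)=1$. As $I=t+2t^2+\cdots$ has
non-negative coefficients, $I'(\rho)>0$, and $I(t)$ has real part less
than $1$ at all other points of the disk $|t|\le\rho$. The numerators
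in~\eqref{eq:biv} are positive at $(\rho,1)$, because $P_0(\rho)\ge1$.
This proves the first paragraph of the proposition.

We now apply the schema to both series in~\eqref{eq:biv}, with
$H=1-\xi I$ and $r$ slightly larger than $\rho$. Let $X$ be a random
variable such that $\E(e^{\sigma X})=I(\rho e^\sigma)$. If
$\rho(e^\lambda)=\rho e^{\sigma(\lambda)}$, then
$\log\E(e^{\sigma(\lambda)X})=-\lambda$. Differentiating twice at
$\lambda=0$ gives
\[
\mathfrak m=\frac1{\E(X)},\qquad
\mathfrak s^2=\frac{\Var(X)}{\E(X)^3},
\]
which is~\eqref{eq:ms}. The variable $X$ takes both values $1$ and $2$,
so that $\mathfrak s^2>0$. The decimals in~\eqref{eq:ms} come from the
values $I'(\rho)\simeq7.978$ and $I''(\rho)\simeq202$, obtained
numerically from~\eqref{eq:lambert}.

Finally, each separating step crosses a different line of half-integer
height lying between the two ends of the walk. So the distance between
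these ends is at least $N_n-1$, and at most~$n$.
\end{proof}

\subsection{Nature of the series}
\label{sec:nature}

Consider the sets
\begin{align*}
\cE_0&=\{x+iy:\ x\ge0,\ (1+2x)(x^2+y^2)=1\},\\
\cE&=\cE_0\cup[-1-\sqrt2,-1]\cup[\sqrt2-1,1].
\end{align*}
The curve $\cE_0$ is a smooth simple arc from $-i$ to $i$. It meets the
real axis only once, inside $[\sqrt2-1,1]$. Hence $\cs\setminus\cE$ is
connected.

\begin{Proposition}\label{prop:nature}
The series $A$, $W$ and $\oW$ extend meromorphically to
$\cs\setminus\cE$. The arc $\cE_0$ is a natural boundary for each of
them: none extends meromorphically to a neighborhood of a point of
$\cE_0$. None of these series is D-finite, that is, satisfies a
non-trivial linear differential equation with polynomial coefficients.
\end{Proposition}

We begin with two lemmas. The first one gives the continuation, and the
second one the poles.

\begin{Lemma}\label{lem:cont}
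We have $f(t)\in[-2,2]$ if and only if $t\in\cE$. The series $u$ and $R$
extend holomorphically to $\cs\setminus\cE$, with $|u|<1$, and the sum of
the terms~\eqref{eq:stokes} is meromorphic there.
\end{Lemma}

\begin{proof}
For real $t$, the first claim follows from
\begin{equation}\label{eq:disc}
t^2\bigl(f(t)^2-4\bigr)=(1-t^4)(1-2t-t^2).
\end{equation}
Let $t=x+iy$ with $y\ne0$, and put $s=1+2x$. Then
$\Im f(t)=y(s-|t|^{-2})$, so that $f(t)$ is real exactly when
$s|t|^2=1$. In this case $s>0$ and $f(t)=s^2-s-1-1/s=f(-s)$. By the real
case, this lies in $[-2,2]$ if and only if $0\le x\le1/\sqrt2$. The upper
bound is automatic, since $(1+2x)x^2\le1$.

The map $u\mapsto u+1/u$ is a conformal bijection from the open unit disk
to the Riemann sphere minus $[-2,2]$. Composing its inverse with $f$
extends $u$ to $\cs\setminus\cE$. Since $f(t)-t-1/t=t^2-1$,
\begin{equation}\label{eq:not}
\text{for $t\ne0,\pm1$, neither $t$ nor $1/t$ is a root of $u+1/u=f(t)$.}
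\end{equation}
Hence $R$ is holomorphic as well. On a compact subset of
$\cs\setminus\cE$, the function $R$ is bounded and $|u|\le c<1$. Thus,
for large $k$, the terms~\eqref{eq:stokes} have no pole there and are
uniformly $O(c^k)$.
\end{proof}

\begin{Lemma}\label{lem:poles}
Every non-real point $z\ne\pm i$ of $\cE_0$ is a limit of poles of $A$
lying in $\cs\setminus\cE$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:cont} and~\eqref{eq:disc}, $f(z)\in(-2,2)$. So in a
small disk $\Delta$ centered at $z$ we can write $f=2\cos\theta$, where
$\theta$ is holomorphic and non-constant, and $\theta(z)\in(0,\pi)$. Put
\[
\tu=e^{i\theta},\qquad \tR=\frac{\tu-t}{1-t\tu}.
\]
At each point of $\Delta\setminus\cE$, the pair $(u,R)$ is either
$(\tu,\tR)$ or $(1/\tu,1/\tR)$, and both give the same value
to~\eqref{eq:stokes}. By~\eqref{eq:not}, $\tR(z)$ is finite and non-zero.
Its modulus is the ratio of the distances from $z$ to $e^{i\theta(z)}$
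and to $e^{-i\theta(z)}$, which differs from $1$ because $z$ is not real.
After shrinking $\Delta$, we may thus assume that $|\tR|\ne1$ in
$\Delta$, and that $\tR=e^{i\psi}$ with $\psi$ holomorphic and bounded.

Choose integers $j_k$ such that $\pi j_k/k\to\theta(z)$. The functions
$\theta+(\psi-\pi j_k)/k$ converge uniformly to $\theta-\theta(z)$, which
has an isolated zero at $z$. By Hurwitz's theorem, for large $k$ they
have zeros $t_k$ tending to $z$. At $t_k$ we have $\tR^2\tu^{2k}=1$. As
$|\tR|\ne1$, this forces $|\tu|\ne1$. Hence $t_k\notin\cE$, and
$\tR^2\tu^{2\ell}=\tu^{2(\ell-k)}\ne1$ at $t_k$ for all $\ell\ne k$. The
numerator $(1-\tR^2)\tu^k$ does not vanish. So $A_k$ is the one and only
term of $A$ that has a pole at $t_k$, and $t_k$ is a pole of $A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nature}]
The continuations are given by Lemma~\ref{lem:cont} and
Proposition~\ref{prop:gf}. Take $z$ and $\Delta$ as above, with $\Delta$
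so small that $\cE$ cuts it into two components. One of them, say
$\Delta'$, contains infinitely many of the poles $t_k$. The poles of a
meromorphic function are isolated, so $A$ cannot be continued
meromorphically from $\Delta'$ to a neighborhood of $z$. On the other
hand $u$ can, being $\tu$ or $1/\tu$. Now the formulas of
Proposition~\ref{prop:gf} express $A$ rationally in terms of $t$ and $W$,
and also in terms of $t$, $u$ and $\oW$, since
$(1-t)P-1=t+\cdots$ is not identically zero. Hence neither $W$ nor $\oW$
can be continued from $\Delta'$ to $z$. These points $z$ are dense in
$\cE_0$, which is therefore a natural boundary. Finally, a solution of a
linear differential equation with polynomial coefficients continues
analytically along every path that avoids a fixed finite set. It would
thus continue from $\Delta'$ to $z$ for all but finitely many~$z$.
\end{proof}

%=====================================================================
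\section{Final comments}
\label{sec:comments}

\subsection{Comparison with the original formulas}

In~\cite{bbm}, the last step of a bridge is removed, so that the basic
series are $B^{(k)}=A_{k+1}/t$ and $B=(A-1)/t$.
Proposition~\ref{prop:nature} of course applies to $B$.
By~\eqref{eq:stokes}, $1/A_k$ is a fixed linear combination of $u^k$ and
$u^{-k}$. Hence $G_k:=t^{k+1}/A_{k+1}$ satisfies
\[
G_{-1}=1,\qquad G_0=1-t,\qquad
G_{k+1}=(1-t+t^2+t^3)G_k-t^2G_{k-1},
\]
and we recover the expression $B^{(k)}=t^k/G_k$ of~\cite[Sec.~3.1]{bbm}.
The formula for $\oW$ in~\cite[Sec.~5.1]{bbm} involves three series of
irreducible walks, which in our notation are $T_i=T_0-1+2tP_0$,
$P_i=P_0-1+J$ and $Q_i=tP_0$. With these values it
becomes~\eqref{eq:biv} at $\xi=1$. The natural boundary is stated there
for $B$ and $W$; we have obtained it for $\oW$ too.

Two details of Proposition~\ref{prop:asympt} differ from Section~5.2 of
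the arXiv version of~\cite{bbm}. First, $\mathfrak m$ and $\mathfrak s$
are the same for bridges and for general walks. Secondly, the expression
of $\mathfrak s^2$ printed there has $I'(\rho)$ in place of the term
$I'(\rho)/\rho$ of~\eqref{eq:ms}, and evaluates to about $0.73$. The
values $0.318$ and $0.7$ quoted there agree with ours up to truncation
(more precisely, $\mathfrak m=0.3189\ldots$).

\subsection{The other side of the boundary}

Let us return to the disk $\Delta$ of Section~\ref{sec:nature}. By the
open mapping theorem, $\Im\theta$ has opposite signs on the two
components of $\Delta\setminus\cE$. So $|R|>1$ on one of them and $|R|<1$
on the other. The poles $t_k$ all lie in the first. One may wonder
whether $A$ can be continued across $\cE_0$ from the second, where the
expansion~\eqref{eq:lambert} holds. The classical argument for Lambert
series~\cite{knopp} shows that it cannot.

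Indeed, consider the points $z'$ of $\cE_0\cap\Delta$ at which
$\theta'\ne0$ and the boundary value $\zeta$ of $u$ is a root of unity of
odd order, say $d$. They are dense in this arc. Let $t$ tend to $z'$ in
such a way that $u=r\zeta$, with $r$ increasing to $1$. Since
$|1-u^{2j+1}|\ge1-r$, dominated convergence gives, with $R$ evaluated at
$z'$ on the right,
\[
(1-r)A\ \longrightarrow\ (1-R^2)\sum_{j:\ d\mid2j+1}\frac{R^{2j}}{2j+1}
=\frac{1-R^2}{2dR}\,\log\frac{1+R^d}{1-R^d}\ne0.
\]
A meromorphic continuation would thus have a pole at every such point
$z'$, which is impossible. As before, the conclusion carries over to $W$
and $\oW$.

%=====================================================================
\end{document}
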